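\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\def\l{\lambda}
\def\p{\partial}
\def\s{\sigma}
\def\a{\alpha}
\def\b{\beta}
\def\C{{\mathbb C}}
\def\B{{\bf B}}
\def\Acal{{\cal A}}
\def\Dcal{{\cal D}}
\def\Ecal{{\cal E}}
\def\Mcal{{\cal M}}
\def\Ocal{{\cal O}}
\def\Pcal{{\cal P}}
\def\Thpq{\Theta_{\bf pq}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Isomonodromic tau-function beyond Hurwitz spaces:\\ finite reflection groups and arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

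{\bf Abstract.}
Kokotov and Korotkin computed the isomonodromic tau-function of Hurwitz Frobenius manifolds, whose reflection groups are symmetric groups. We extend their theta-function formula to every character of every finite group acting on a branched covering. As a consequence we find the tau-function and the $G$-function of every semisimple Frobenius manifold with finite reflection group. Finally, we drop all assumptions on the monodromy and express the Jimbo--Miwa tau-function of an arbitrary Schlesinger system through minors of the fundamental solution at a single position of the poles. This last formula contains finitely many contour integrals. For virtually solvable monodromy it is replaced by a finite product.

\section{Introduction}

Let $X$ be a compact connected Riemann surface, $\pi$ a non-constant meromorphic function on $X$, and $G$ a finite group of automorphisms of $X$ preserving $\pi$. The zeros and poles of $d\pi$ may have any multiplicities. The zeros split into $G$-orbits $O_1,\dots,O_M$, and the values $\l_m=\pi(O_m)$ are local coordinates on the space of triples $(X,\pi,G)$ of a given topological type. We always work in a small polydisc in these coordinates. The derivative $\p_m=\p/\p\l_m$ is taken at fixed $\l=\pi(P)$, and formulas for tau-functions hold up to a non-zero constant factor.

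Fix a $G$-invariant subspace $\Lambda\subset H^1(X,\C)$ complementary to the classes of holomorphic differentials, and keep it constant under the deformation. One may take, for instance, $H^{0,1}$ of the initial surface. Let $W(P,Q)$ be the bidifferential which differs from the canonical one by a holomorphic term and is such that the class of $W(\cdot,Q)$ lies in $\Lambda$. It is unique, so $W(\s P,\s Q)=W(P,Q)$ for $\s\in G$. On the diagonal we use the regularization
$$
W(P,P):=\Big(W(P,Q)-\frac{d\pi(P)\,d\pi(Q)}{(\pi(P)-\pi(Q))^2}\Big)\Big|_{Q=P}.
$$
To a character $\chi$ of $G$ we associate the system
\begin{equation}\label{def}
\p_m\ln\tau_\chi=-\frac1{|G|}\sum_{\s\in G}\chi(\s)\sum_{R\in O_m}\res_{P=R}\frac{W(P,\s P)}{d\pi(P)},\qquad m=1,\dots,M.
\end{equation}

When $G$ is trivial and $\Lambda$ consists of the classes with zero $a$-periods, (\ref{def}) defines the tau-function of Hurwitz Frobenius manifolds \cite{D,KKG}, now called the Bergman tau-function. Kokotov and Korotkin \cite{KK} computed it for simple coverings and stated the same formula for all strata; see \cite{Krev} for a survey. Korotkin and Zograf \cite{KZ} treated the sign character of a double covering, on spaces of quadratic differentials, as a ratio of two Bergman tau-functions. Products of powers of Bergman tau-functions of quotients of $X$ reach only rational-valued characters. They miss, for example, the reflection characters of $H_3$, $H_4$ and almost all dihedral groups.

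For Frobenius structures on orbit spaces of Coxeter and extended affine Weyl groups, the $G$-function was studied by Strachan \cite{Str}. Milanov \cite{Mil} described simple singularities by a Galois covering and a bidifferential averaged with the reflection representation. Spectral curves for general finite reflection groups appear in \cite[\S10]{DNOPS}. For Fuchsian systems, a closed formula is known for quasi-permutation monodromy \cite{K04,GM}, while for generic monodromy the tau-function is a Fredholm determinant \cite{GL,CGL}.

Our first goal is to solve (\ref{def}) for every $\chi$. Let $\psi$ be a one-dimensional character of a subgroup $H\subset G$, and let $Y=X/H$ have genus $h$. Choose canonical cycles on $Y$ and a fundamental polygon. Denote by $v_i$, $\B$, $\Acal$ the normalized differentials, the period matrix and the Abel map of $Y$. Let $\Thpq$ be its theta-function with characteristics, and $E(P,Q)\sim x(P)-x(Q)$ its prime form. The function $\pi$ descends to $Y$. At a point $y$ where it has local degree $e$, all tensors are evaluated in the distinguished parameter $x_y=(\pi-\pi(y))^{1/e}$, or $x_y=\pi^{-1/e}$ at a pole.

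A {\it $\psi$-differential} is a differential $\omega$ on $X$ with $\s^*\omega=\psi(\s)\omega$ for $\s\in H$. Near $y\in Y$ the holomorphic ones have the form $x_y^{-\kappa_y}f(x_y)\,dx_y$, with $f$ holomorphic and $0\le\kappa_y<1$. Let $\omega_1,\dots,\omega_n$ be a basis of holomorphic $\psi$-differentials whose classes modulo $\Lambda$ are constant. Choose generic points $z_1,\dots,z_n\in Y$ and, if $\psi=1$, one more generic point $w$. Their projections to the $\l$-plane are kept fixed. Put
$$
\theta_{z_j}=1,\qquad \theta_w=-1,\qquad \theta_y=-\kappa_y-\tfrac12\,{\rm ord}_y\,d\pi\quad\text{for all other }y\in Y.
$$
Only finitely many $\theta_y$ are non-zero, and we shall see that their sum is zero. Set
$$
\Ecal(P)=\prod_y E(P,y)^{\theta_y},\qquad \Omega=\sum_y\theta_y\Acal(y).
$$
Define the characteristics ${\bf p},{\bf q}$ by requiring that
\begin{equation}\label{pq}
\frac{\Thpq(\Acal(P)-\Acal(Q)+\Omega)}{E(P,Q)}\,\Ecal(P)\sqrt{d\pi(P)}
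\end{equation}
have, as a differential in $P$, the multipliers of a $\psi$-differential along the basic cycles. They are rational constants (Section 2.2). Finally, put
\begin{equation}\label{F}
F_{H,\psi}=\frac{\Thpq(\Omega)}{\det\|\omega_i(z_j)\|}\prod_{y<y'}E(y,y')^{\theta_y\theta_{y'}} .
\end{equation}
Empty determinants and genus zero theta-functions equal $1$. We write $F^0_H$ for the expression (\ref{F}) formed with $\psi=1$ and $\omega_i=v_i$.

\begin{theorem}\label{T1}
The system (\ref{def}) is compatible for every character $\chi$. If $\chi=\sum_j n_j\Ind_{H_j}^G\psi_j$ with one-dimensional $\psi_j$, then
\begin{equation}\label{main}
\tau_\chi=\prod_j\Big[F_{H_j,\psi_j}\,\big(F^0_{H_j}\big)^{-1/3}\Big]^{n_j}.
\end{equation}
\end{theorem}

By Brauer's theorem \cite{Serre}, every character has such a decomposition with integer $n_j$. For the trivial group, (\ref{main}) contains the main theorem of \cite{KK}. The proof, given in Section 2, is direct and uses no Dirichlet integral. Expressions of the shape (\ref{F}) come from chiral bosonization \cite{VV,Fay92}. The reduction to subgroups is Artin's formalism for $L$-functions; see \cite{Kal} for a recent use with determinants of Laplacians.

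In Section 3 we consider an arbitrary semisimple Frobenius manifold whose reflection group is finite. There is no restriction on the type of the group, the dimension, or the spectrum of the grading operator. Theorem \ref{T2} states that its tau-function is
$$
\tau=\tau_\chi\,\Dcal,
$$
where $\chi$ is the reflection character and $\Dcal$ is a finite determinant built from abelian integrals. Both factors are computed from the monodromy data.

In Section 4 we treat all Schlesinger systems, and hence all semisimple Frobenius manifolds. Theorem \ref{T3} expresses $\tau$ through the fundamental solution $\Psi$, with no integration over the variables $\l_m$ and no infinite determinant. If the monodromy is virtually solvable, so that $\Psi$ can be found by generalized quadratures, the formula is a finite product. Unlike Theorems \ref{T1} and \ref{T2}, this result takes $\Psi$ as its input; it does not solve the Riemann--Hilbert problem.

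\section{Proof of Theorem \ref{T1}}

\subsection{Variational formulas on spaces of coverings with symmetry}

Near a point of $O_m$, the derivatives at fixed $\l$ and at fixed distinguished parameter $x$ are related by
\begin{equation}\label{chain}
\p_m=\p_m|_x-\p_\l .
\end{equation}
Near all other points they coincide. We need the Rauch formula in the following form.

\begin{lemma}\label{rauch}
Let $\omega$ be a holomorphic family of differentials on $X$ with constant class modulo $\Lambda$. Allow poles without residues on the orbits $O_k$, $k\ne m$, with principal parts constant in the distinguished parameters. Then
$$
\p_m\omega(P)=\sum_{R\in O_m}\res_{Q=R}\frac{W(P,Q)\,\omega(Q)}{d\pi(Q)} .
$$
\end{lemma}

\begin{proof}
By (\ref{chain}), $\p_m\omega$ has the principal parts of $-d(\omega/d\pi)$ on $O_m$ and no other poles. Expanding $(x(P)-x(Q))^{-2}$ in powers of $x(Q)$, we see that the same holds for the right-hand side. The difference is holomorphic and its class lies in $\Lambda$, so it vanishes.
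\end{proof}

Now fix $(H,\psi)$. Holomorphic $\psi$-differentials are the sections of a line bundle of degree $2h-2+\sum\kappa_y$ on $Y$. The sections of its Serre dual are the holomorphic functions on $X$ with character $\psi^{-1}$, and these are constant. Hence $n=h-1+\sum\kappa_y$ if $\psi\neq1$, and $n=h$ if $\psi=1$. In both cases $\sum\theta_y=0$.

It follows that $\zeta=d\ln\Ecal$ is a differential of the third kind on $Y$, with residues $\theta_y$, zero $a$-periods and $b$-periods $2\pi i\,\Omega$. For a quadratic differential $q$ on $Y$ we write
$$
\Res_m q=\sum_{y\in O_m/H}\res_y\frac{q}{d\pi}.
$$
Versions of the next lemma occur in \cite{K04,GM,Krev}. We prove it for arbitrary ramification.

\begin{lemma}\label{var}
One has
$$
\p_m\B_{jk}=2\pi i\Res_m v_jv_k,\qquad \p_m\Omega_j=\Res_m\zeta v_j,\qquad
\p_m\ln\prod_{y<y'}E(y,y')^{\theta_y\theta_{y'}}=\tfrac12\Res_m\zeta^2 .
$$
\end{lemma}

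\begin{proof}
For the first formula, apply Lemma \ref{rauch} on $Y$ with the canonical bidifferential and integrate over $b_k$.

The function $u=\p_m\ln\Ecal$ is meromorphic on the polygon, with additive $a$-periods $0$ and $b$-periods $2\pi i\,\p_m\Omega$. The bilinear relations give
$$
\sum\res\, uv_j=-\p_m\Omega_j,\qquad \sum\res\, u\zeta=0.
$$
Near $y$ we have $\Ecal=c_yx_y^{\theta_y}(1+O(x_y))$ with $c_y=\prod_{y'\ne y}E(y,y')^{\theta_{y'}}$. By (\ref{chain}), $u=\p_m\ln c_y+O(x_y)$, with the additional term $-\zeta/d\pi$ when $y\in O_m/H$. The first relation now yields the formula for $\p_m\Omega_j$. The second yields $\sum_y\theta_y\,\p_m\ln c_y=\Res_m\zeta^2$, which is the last formula.
\end{proof}

\subsection{Twisted Cauchy kernel}

When $P$ goes around $b_j$, the factors containing $\B_{jj}$, $\Acal_j$ and $\Omega_j$ cancel in (\ref{pq}). The multipliers of (\ref{pq}) along $a_j$ and $b_j$ are therefore $e^{2\pi i{\bf p}_j}$ and $e^{-2\pi i{\bf q}_j}$, times roots of unity fixed by the choice of branches. So ${\bf p},{\bf q}$ exist and are rational constants. The exponent of $\Ecal\sqrt{d\pi}$ is $1$ at $z_j$, $-1$ at $w$, and $-\kappa_y$ at every other point. Hence (\ref{pq}) is a $\psi$-differential.

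We claim that $\Thpq(\Omega)\ne0$. Otherwise, by Riemann's theorem \cite{Fay73}, there would be a non-zero holomorphic half-differential with the multipliers of the fraction in (\ref{pq}). Multiplying it by $\Ecal\sqrt{d\pi}$, we would get a $\psi$-differential vanishing at all $z_j$, with at most a simple pole at $w$. The residue theorem excludes this pole, contradicting $\det\|\omega_i(z_j)\|\ne0$.

We can thus introduce the kernel (cf. \cite{K04})
\begin{equation}\label{S}
S(P,Q)=\frac{\Thpq(\Acal(P)-\Acal(Q)+\Omega)}{\Thpq(\Omega)\,E(P,Q)}\;\frac{\Ecal(P)\sqrt{d\pi(P)}}{\Ecal(Q)\sqrt{d\pi(Q)}} .
\end{equation}
It is a $\psi$-differential in $P$ vanishing at the $z_j$. Its only poles are simple, with residue $1$ at $Q$ and, if $\psi=1$, residue $-1$ at $w$. Put
$$
W_\psi(P,Q)=\sum_{\s\in H}\psi(\s)W(P,\s Q).
$$
This is a $\psi$-differential in $P$ and a $\psi^{-1}$-differential in $Q$. Fix lifts of the $z_j$ to $X$, and let $\omega_j^*$ be the holomorphic $\psi$-differentials with $\omega^*_j(z_k)=\delta_{jk}$. Then
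\begin{equation}\label{WS}
W_\psi(P,Q)=d_QS(P,Q)+\sum_{j=1}^n\omega_j^*(P)\,W_\psi(z_j,Q).
\end{equation}
Indeed, $W_\psi-d_QS$ is a holomorphic $\psi$-differential in $P$, and its value at $z_j$ is $W_\psi(z_j,Q)$.

\subsection{Calculation of the tau-function}

Let $W^0=d_Pd_Q\ln E$ be the canonical bidifferential of $Y$. We regularize $W^0$ and $W_\psi$ on the diagonal in the same way as $W$.

\begin{proposition}\label{rank1}
One has $\ -\Res_mW_\psi(P,P)=\p_m\ln F_{H,\psi}+\frac12\Res_mW^0(P,P)$.
\end{proposition}

\begin{proof}
We restrict (\ref{WS}) to the diagonal and treat its two terms separately. Summing over the $H$-orbits in Lemma \ref{rauch} gives $\p_m\omega_i(z_j)=\Res_mW_\psi(z_j,\cdot)\,\omega_i$. Therefore
\begin{equation}\label{det}
\Res_m\sum_j\omega_j^*\,W_\psi(z_j,\cdot)=\p_m\ln\det\|\omega_i(z_j)\| .
\end{equation}

For the first term use the coordinates $\l=\pi(P)$, $\mu=\pi(Q)$, and put $\varepsilon=\l-\mu$. In these coordinates $E=\varepsilon(1-\frac12W^0(Q,Q)\varepsilon^2+O(\varepsilon^3))$. Write $\Theta$ for $\Thpq$, with subscripts denoting derivatives at $\Omega$. Then (\ref{S}) gives
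$$
\ln(\varepsilon S)=\int_\mu^\l a+c\,\varepsilon^2+O(\varepsilon^3),
$$
$$
a=\zeta+\sum_j(\ln\Theta)_jv_j,\qquad c=\frac12\sum_{j,k}(\ln\Theta)_{jk}v_jv_k+\frac12W^0(Q,Q).
$$
Hence $S=\varepsilon^{-1}+a(\mu)+(\frac12a'+c+\frac12a^2)\varepsilon+O(\varepsilon^2)$, and the regularized value of $\p_\mu S$ on the diagonal is $\frac12a'-c-\frac12a^2$. The function $a$ is meromorphic on $Y$, so $a'$ does not contribute to $\Res_m$. Next,
$$
c+\frac{a^2}2=\frac{\zeta^2}2+\sum_j\frac{\Theta_j}{\Theta}\zeta v_j+\frac12\sum_{j,k}\frac{\Theta_{jk}}{\Theta}v_jv_k+\frac12W^0(Q,Q).
$$
By Lemma \ref{var} and the heat equation, $\Res_m$ of the first three terms on the right is the logarithmic derivative of $\Thpq(\Omega)\prod E(y,y')^{\theta_y\theta_{y'}}$. Together with (\ref{det}) this proves the claim.
\end{proof}

Apply Proposition \ref{rank1} to the covering $Y$ itself, with the trivial group and $W=W^0$. This gives $\Res_mW^0(P,P)=-\frac23\p_m\ln F^0_H$. Consequently
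\begin{equation}\label{ind}
-\Res_mW_\psi(P,P)=\p_m\ln\big[F_{H,\psi}(F_H^0)^{-1/3}\big].
\end{equation}
Denote the inner sum in (\ref{def}) by $t_m(\s)$. It is a class function, since $W$ and $O_m$ are $G$-invariant. Frobenius reciprocity gives
$$
\frac1{|G|}\sum_{\s\in G}(\Ind_H^G\psi)(\s)\,t_m(\s)=\frac1{|H|}\sum_{\s\in H}\psi(\s)\,t_m(\s)=\Res_mW_\psi(P,P).
$$
The right-hand side of (\ref{def}) is linear in $\chi$, so (\ref{ind}) proves Theorem \ref{T1}. $\square$

\subsubsection{Special cases}

{\it Trivial group.} Take $W=W^0$, so that $\tau=(F^0)^{2/3}$. Let $(d\pi)=\sum d_kD_k$ and, as in \cite{KK}, choose the polygon so that $\Acal((d\pi))+2K=0$, where $K$ is the vector of Riemann constants. Then $\Omega=\sum\Acal(z_j)-\Acal(w)+K$, and Riemann's theorem shows that one can take ${\bf p}={\bf q}=0$. Let all $z_j$ and $w$ tend to one point $P$. The theta-function, the determinant and the prime forms between auxiliary points together tend to a constant multiple of Fay's differential ${\cal C}(P)$ \cite{Fay92}. We obtain
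$$
\tau=\Big[{\cal C}(P)\prod_kE(P,D_k)^{(1-h)d_k/2}\Big]^{2/3}\prod_{k<l}E(D_k,D_l)^{d_kd_l/6},
$$
which is Theorem 1 of \cite{KK} written in the coordinate $\l$ at $P$.

{\it The group $H_3=A_5\times{\mathbb Z}_2$.} Let $\epsilon$ be the sign character of ${\mathbb Z}_2$. For suitable characters $\psi_5$, $\psi_3$ of orders $5$ and $3$, the reflection character is
$$
\Ind_{{\mathbb Z}_5\times{\mathbb Z}_2}^G\psi_5\epsilon-\Ind^G_{A_4\times{\mathbb Z}_2}\psi_3\epsilon-\Ind^G_{A_4\times{\mathbb Z}_2}\epsilon+\epsilon ,
$$
where $A_4\subset A_5$ are the alternating groups. In this case (\ref{main}) has four factors.

\section{Frobenius manifolds with finite reflection group}

\subsection{The Fuchsian system and its reflection group}

We recall some facts from \cite{D,D2}. Let $\l_1,\dots,\l_M$ be pairwise distinct canonical coordinates of a semisimple Frobenius manifold with metric $\sum\eta_m\,d\l_m^2$. The rotation coefficients $\b_{mk}=\b_{km}$ (with $\b_{mm}=0$) satisfy
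\begin{equation}\label{DE}
\p_l\b_{mk}=\b_{ml}\b_{lk}\quad(l,m,k\text{ distinct}),\qquad \sum_l\p_l\b_{mk}=0,\qquad\sum_l\l_l\p_l\b_{mk}=-\b_{mk}.
\end{equation}
Put $V_{mk}=(\l_k-\l_m)\b_{mk}$. Let $e_m$ be the standard basis of $\C^M$ and $E_m=e_me_m^T$. For every integer $\nu\geq0$ the system
\begin{equation}\label{fuchs}
\p_\l\phi=\sum_m\frac{A_m}{\l-\l_m}\,\phi,\qquad \p_m\phi=\Big([\b,E_m]-\frac{A_m}{\l-\l_m}\Big)\phi,\qquad A_m=E_m(\nu-\tfrac12-V),
\end{equation}
is compatible. Its Jimbo--Miwa tau-function does not depend on $\nu$:
\begin{equation}\label{JM}
\p_m\ln\tau=\sum_{k\ne m}\frac{\tr A_mA_k}{\l_m-\l_k}=\sum_{k}(\l_k-\l_m)\b_{mk}^2 .
\end{equation}
In this normalization the Dubrovin--Zhang formula \cite{DZ} for the $G$-function reads
\begin{equation}\label{Gf}
{\cal G}=-\frac12\ln\tau-\frac1{48}\sum_m\ln\eta_m .
\end{equation}

At $\l_m$ the first equation of (\ref{fuchs}) has $M-1$ independent holomorphic solutions and one {\it root solution}
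$$
\phi^{(m)}_\nu=(\l-\l_m)^{\nu-1/2}\big(e_m+O(\l-\l_m)\big).
$$
The root solution also satisfies the other equations of (\ref{fuchs}), because their coefficients, written at fixed $\l-\l_m$, annihilate $e_m$ at $\l=\l_m$. Moreover, $\p_\l\phi_\nu^{(m)}=(\nu-\frac12)\phi^{(m)}_{\nu-1}$.

Continue the root solutions to a base point $\l_*$ along simple paths meeting only there. Near $\l_k$ we then have
\begin{equation}\label{conn}
\phi_\nu^{(m)}=c_{mk}\phi_\nu^{(k)}+\text{holomorphic},
\end{equation}
with constants $c_{mk}$ independent of $\nu$. For $\nu=0$ the symmetric pairing $\sum_l(\l-\l_l)\phi_l\tilde\phi_l$ of two solutions does not depend on $\l$. On $\phi^{(m)}_0,\phi_0^{(k)}$ it equals $c_{mk}$. Thus the matrix $c$ is symmetric, with $c_{mm}=1$; it is half the symmetrized Stokes matrix \cite{D2}.

Let $\rho=\C^M/\ker c$, and let $\a_m\in\rho$ be the image of $e_m$. We give $\rho$ the non-degenerate form $(\a_m,\a_k)=c_{mk}$. The {\it reflection group} of $\b$ is the group generated by the maps $s_m(v)=v-2(v,\a_m)\a_m$ of $\rho$.

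\begin{lemma}\label{indep}
For all large $\nu$ the matrix $\Psi=(\phi_\nu^{(1)},\dots,\phi_\nu^{(M)})$ is invertible.
\end{lemma}

\begin{proof}
A linear relation for $\nu$ differentiates to the same relation for $\nu-1$. So the spaces of relations decrease, and it suffices to exclude a relation $\sum r_m\phi^{(m)}_\nu=0$ valid for all $\nu$. Such a relation gives
$$
\sum_m r_m\int_{\l_m}^{\l_*}(\l_*-\mu)^{\nu-1}\phi^{(m)}_0(\mu)\,d\mu=0,\qquad \nu\ge1.
$$
The Cauchy transform of this density on the union of the paths therefore vanishes near infinity. It then vanishes on the whole complement of the paths, which is connected. Its jumps are $r_m\phi_0^{(m)}$, so all $r_m=0$.
\end{proof}

\subsection{Rotation coefficients associated with a Galois covering}

Let unit vectors $\a_1,\dots,\a_M$ span a space $\rho$ with a non-degenerate symmetric form. Suppose that the reflections $s_m$ generate a finite group $G$, and let $\chi$ be the character of $\rho$. Let $\pi:X\to\C P^1$ be the Galois $G$-covering with monodromy $s_m$ around $\l_m$ and no other finite branch points. Lift the chosen paths from one point over $\l_*$. They end at points $P_m$ with stabilizers $\{1,s_m\}$ and local parameters $x_m=\sqrt{\l-\l_m}$.

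Take $\Lambda$ Lagrangian, for instance $H^{0,1}$ of the initial surface. Then $W$ is symmetric. Following the averaging used in \cite{Mil}, define
$$
\xi_m(P)=\frac12\sum_{\s\in G}\s\a_m\,W(P,\s P_m),\qquad
\b^0_{mk}=\frac14\sum_{\s\in G}(\a_k,\s\a_m)\,W(P_k,\s P_m)\quad(k\neq m).
$$
Here $W(P,\s P_m)$ means $W(P,\s Q)/dx_m(Q)$ at $Q=P_m$.

The $\rho$-valued differential $\xi_m$ satisfies $\s^*\xi_m=\s\xi_m$. Its class lies in $\Lambda\otimes\rho$, and its poles lie over $\l_m$. Equivariance under $s_k$ shows that the component of $\xi_m/dx_k$ along $\a_k$ is even in $x_k$, while the orthogonal component is odd. Hence, for some scalar $b_m$,
\begin{equation}\label{xi}
\xi_m=\big(2\b^0_{mk}\a_k+O(x_k)\big)dx_k\quad(k\ne m),\qquad \xi_m=\big((x_m^{-2}+b_m)\a_m+O(x_m)\big)dx_m .
\end{equation}

\begin{proposition}\label{model}
The matrix $\b^0$ solves (\ref{DE}). Its tau-function is $\tau_\chi$, and its constants (\ref{conn}) are $(\a_m,\a_k)$. Up to a constant depending only on $\nu$, its matrix of root solutions is
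\begin{equation}\label{Psi0}
\Psi^0_{mk}(\l)=\int_{s_kP}^{P}(\l-\pi(Q))^\nu\,(\a_k,\xi_m(Q)),\qquad \l=\pi(P).
\end{equation}
The integral is defined for $P$ near $P_k$ and then continued analytically.
\end{proposition}

\begin{proof}
For $k\neq m$, Lemma \ref{rauch} and (\ref{xi}) give $\p_k\xi_m=\b^0_{mk}\xi_k$. Evaluating at $P_l$, we get the first equation of (\ref{DE}). The other two express the behaviour of $\b^0$ under the substitutions $\pi\mapsto\pi+t$ and $\pi\mapsto t\pi$, which do not change $X$ or $W$.

The differential $(\pi-\l_m)(\xi_m,\xi_m)/d\pi$ is $G$-invariant and regular over infinity. Its residue is $b_m$ at $P_m$ and $2(\l_k-\l_m)(\b^0_{mk})^2$ at $P_k$. Every orbit $O_k$ has $|G|/2$ points, so the right-hand side of (\ref{JM}) equals $-b_m/2$.

To compare this with (\ref{def}), let $w(\s)$ be the value of $W(P,\s Q)$ at $P=Q=P_m$ in the parameter $x_m$. For $\s=1$ and $\s=s_m$ we first remove the term $\pm(x_m(P)\mp x_m(Q))^{-2}$. Then $w(\s)$ is the constant Laurent coefficient of $W(P,\s P)/dx_m^2$. We also have
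$$
w(\s s_m)=-w(\s),\qquad \chi(\s)-\chi(\s s_m)=2(\a_m,\s\a_m).
$$
The right-hand side of (\ref{def}) is therefore
$$
-\frac14\sum_\s\chi(\s)w(\s)=-\frac14\sum_\s(\a_m,\s\a_m)w(\s)=-\frac{b_m}2 .
$$
Thus the tau-function of $\b^0$ is $\tau_\chi$.

Finally, with $V^0$ formed from $\b^0$,
$$
d\Big(\frac{(\pi-\l_m)\xi_m}{d\pi}\Big)=-\sum_l\big(V^0+\tfrac12\big)_{ml}\,\xi_l .
$$
Indeed, both sides have the same principal parts by (\ref{xi}), and their classes lie in $\Lambda\otimes\rho$. Let $\phi_m$ be the primitive of $-(\a_k,\xi_m)$ which is odd in $x_k$. Integrating the last identity, we find that $\phi=(\phi_m)$ solves the first equation of (\ref{fuchs}) with $\nu=0$; the constant of integration vanishes by oddness. By (\ref{xi}), $\phi$ is the root solution at $\l_k$, and its polar part at $P_l$ is $(\a_k,\a_l)e_l/x_l$. This identifies the constants (\ref{conn}). Integrating $\nu$ more times gives (\ref{Psi0}).
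\end{proof}

Thus every generating tuple of reflections of every finite Coxeter group comes from a solution of (\ref{DE}). For $G=S_N$ the permutation character is $\chi+1$, so $\tau_\chi$ is the tau-function of the $N$-sheeted covering $X/S_{N-1}$. This is the case considered in \cite{KK}.

\subsection{The tau-function and the $G$-function}

Let $\b$ be any solution of (\ref{DE}) with finite reflection group. Construct $X$, $\tau_\chi$ and $\Psi^0$ from its vectors $\a_m$. By Lemma \ref{indep} we can fix $\nu$ so that both $\Psi$ and $\Psi^0$ are invertible.

Let $\Ocal$ be the ring of germs holomorphic at $\l=\infty$. Denote by $\Mcal$ and $\Mcal^0$ the $\Ocal$-modules spanned by the rows of $\Psi$ and of $\Psi^0$, continued to infinity along the same path. The deformation equations in (\ref{fuchs}) are holomorphic at infinity, so these modules do not depend on $\l_1,\dots,\l_M$. The module $\Mcal$ is spanned by the rows of the Levelt normal form of $\Psi$ at infinity, and so belongs to the monodromy data.

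\begin{theorem}\label{T2}
There is an integer $K\geq 0$ with $\Mcal\subset\l^K\Mcal^0$. Let $\Dcal$ be the determinant, in bases independent of $\l_1,\dots,\l_M$, of the linear map
\begin{equation}\label{map}
\{\text{rows }p\in\C[\l]^M:\ \deg p<K\}\longrightarrow\l^{K-1}\Mcal^0/\l^{-1}\Mcal,\qquad p\mapsto p\,\Psi^0 .
\end{equation}
Then the tau-function of $\b$ is $\tau=\tau_\chi\Dcal$, with $\tau_\chi$ given by (\ref{main}). The $G$-function of any Frobenius manifold with rotation coefficients $\b$ is
$$
{\cal G}=-\frac12\ln(\tau_\chi\Dcal)-\frac1{48}\sum_m\ln\eta_m .
$$
\end{theorem}

The matrix entries of (\ref{map}) are constant linear combinations of finitely many coefficients in the expansions of the integrals (\ref{Psi0}) at infinity. The principle that a Schlesinger transformation multiplies $\tau$ by a finite determinant is due to Jimbo and Miwa \cite{JM}; see also \cite{BC}. We give an argument which allows resonances.

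\medskip
\begin{proof}
By Proposition \ref{model}, $\Psi$ and $\Psi^0$ have the same constants (\ref{conn}). Hence $R=\Psi(\Psi^0)^{-1}$ is single-valued. At $\l_k$, one and the same constant change of columns turns each of $\Psi,\Psi^0$ into a holomorphic matrix times $(\l-\l_k)^{(\nu-1/2)E_k}$. These holomorphic matrices are invertible, because $\det\Psi$ and $\det\Psi^0$ are both proportional to $\prod(\l-\l_m)^{\nu-1/2}$. So $R$ and $R^{-1}$ are entire. They have moderate growth, and are therefore polynomials in $\l$. The inclusion $\Mcal\subset\l^K\Mcal^0$ means exactly that $\deg R\le K$.

Multiplication by $(\Psi^0)^{-1}$ identifies the target of (\ref{map}) with $\l^{K-1}\Ocal^M/\l^{-1}\Ocal^MR$. The space of rows meromorphic at infinity is the direct sum of $\C[\l]^M$ and $\l^{-1}\Ocal^MR$. The projection onto the first summand is
$$
(\Pi f)(\l)=\frac1{2\pi i}\oint\frac{f(\mu)R(\mu)^{-1}R(\l)}{\mu-\l}\,d\mu ,
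$$
where the contour is a large circle. It maps $\l^{K-1}\Ocal^M$ onto the polynomials of degree less than $K$. Thus (\ref{map}) is an isomorphism.

Write $\p_m\Psi^0=B_m\Psi^0$, where $B_m=[\b^0,E_m]-A^0_m/(\l-\l_m)$. Then $\p_m\ln\Dcal$ is the trace of the operator $p\mapsto\Pi(pB_m)$ on polynomials of degree less than $K$. Decompose
$$
R(\mu)^{-1}R(\l)=I+(\mu-\l)Z(\mu,\l).
$$
Here $Z$ is a polynomial of degree less than $K$ in $\l$, and $Z(\mu,\mu)=-R^{-1}R'(\mu)$. The term $I$ contributes $K\tr B_m(\infty)=0$ to the trace. The term with $Z$ gives
$$
\p_m\ln\Dcal=\frac1{2\pi i}\oint\tr B_m(\mu)Z(\mu,\mu)\,d\mu=\tr\big(A_m^0\,R^{-1}R'(\l_m)\big).
$$

On the other hand, $\p_m\ln\tau=\frac12\res_{\l_m}\tr A^2$, where $A=\Psi'\Psi^{-1}=RA^0R^{-1}+R'R^{-1}$. This yields the same value for $\p_m\ln(\tau/\tau_\chi)$. The formula for ${\cal G}$ follows from (\ref{Gf}).
\end{proof}

\section{Riemann--Hilbert problems with arbitrary monodromy}

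\subsection{The tau-function in terms of minors}

Let $\Psi$ now be an invertible $r\times r$ solution of any Schlesinger family
\begin{equation}\label{schl}
\p_\l\Psi=\sum_{m=1}^M\frac{A_m}{\l-\l_m}\Psi,\qquad \p_m\Psi=\Big(J_m-\frac{A_m}{\l-\l_m}\Big)\Psi ,
\end{equation}
where $A_m$ and $J_m$ do not depend on $\l$. The residues may be resonant or non-diagonalizable. The singular set is $\Sigma=\{\l_1,\dots,\l_M,\infty\}$, and $\tau$ is defined by the first equality in (\ref{JM}). Left multiplication by an invertible matrix independent of $\l$ preserves both the form of (\ref{schl}) and $\tau$. We use this freedom to make $\Psi(\l_*)=\Psi_*$ constant at a fixed regular point $\l_*$.

For a matrix $\Phi$, let $\Delta_k$ be its leading principal minor of order $k$, with $\Delta_0=1$. Let ${\sf s}_k$ be the permutation matrix exchanging $k$ and $k+1$. Put
$$
\Delta'_k=\Delta_k(\Phi{\sf s}_k),\qquad f_k=\frac{\Delta_{k-1}\Delta_{k+1}}{\Delta_k\Delta_k'},\qquad g_k=\frac{\Delta_k'}{\Delta_k}.
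$$

Let $D$ be a region of the $\l$-sphere, or a finite covering of the sphere branched only over $\Sigma$. Suppose that $\Phi=\Psi C$, with $C$ constant, has upper triangular monodromy on $D$. For generic $\Psi_*$ we have, at each point $p\in D$ over $\Sigma$,
$$
\Delta_k/\Delta_{k-1}=c_{pk}\,x_p^{\theta_{pk}}\big(1+O(x_p)\big),
$$
where $x_p$ is the distinguished parameter and $\theta_{pk}$ is constant (see Lemma \ref{residues}). Define the finite product
\begin{equation}\label{P}
\Pcal(D,\Phi)=\prod_p\prod_{k=1}^rc_{pk}^{\theta_{pk}}\ \prod_{k=1}^{r-1}\ \prod_{z:\,\Delta_k(z)=0}\frac{\Delta'_k(z)^2}{\Delta_{k-1}(z)\Delta_{k+1}(z)} ,
\end{equation}
where $z$ runs over the points of $D$ not lying over $\Sigma$. A change of branches multiplies $\Pcal$ by a constant.

For general monodromy we make the following choices. Take simple loops $\gamma_s$, $s\in\Sigma$, based at $\l_*$ and meeting only there, which are the positively oriented boundaries of disjoint discs $D_s\ni s$. Their common exterior $D_*$ is simply connected; fix a branch of $\Psi$ on it. Choose $C_s$ so that $\Psi C_s$, continued across $\gamma_s$, has upper triangular monodromy around $s$. Since $C_s$ may be multiplied on the right by an upper triangular matrix, the Bruhat decomposition allows us to take
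$$
C_s=U_s\,{\sf s}_{k_1}\cdots{\sf s}_{k_l},
$$
with $U_s$ upper triangular and indices depending on $s$. Let $f_{sj},g_{sj}$ be the functions $f_{k_j},g_{k_j}$ of the matrix $\Psi U_s{\sf s}_{k_1}\cdots{\sf s}_{k_{j-1}}$.

\begin{theorem}\label{T3}
Near any point $(\l_1,\dots,\l_M)$ where the family (\ref{schl}) is holomorphic, the following hold for almost every $\Psi_*$.

{\rm(a)} For arbitrary monodromy,
\begin{equation}\label{gen}
\tau^2=\Pcal(D_*,\Psi)\prod_{s\in\Sigma}\Big[\Pcal(D_s,\Psi C_s)\exp\Big(\frac1{2\pi i}\sum_j\oint_{\gamma_s}\ln f_{sj}\;d\ln g_{sj}\Big)\Big].
\end{equation}

{\rm(b)} If $\Phi=\Psi C$ has upper triangular monodromy on a covering $X$ of degree $N$, branched only over $\Sigma$, then
\begin{equation}\label{solv}
\tau^{2N}=\Pcal(X,\Phi).
\end{equation}
\end{theorem}

By the Lie--Kolchin theorem, a covering as in (b) exists exactly when the monodromy group is virtually solvable. For $r=1$, formula (\ref{solv}) is the familiar $\tau^2=\prod_{m\ne k}(\l_m-\l_k)^{A_mA_k}$. Applied to (\ref{fuchs}) and combined with (\ref{Gf}), part (a) gives the $G$-function of every semisimple Frobenius manifold.

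\subsection{Proof of Theorem \ref{T3}}

Write $\Phi=LT$, with $L$ lower unipotent and $T$ upper triangular. Consider the two-form
$$
\varpi(\Phi)=\tr({\mathfrak l}\wedge{\mathfrak t}),\qquad {\mathfrak l}=L^{-1}dL,\qquad{\mathfrak t}=dT\,T^{-1},
$$
where $d$ acts on all the variables $\l,\l_1,\dots,\l_M$. This is the primitive of the Wess--Zumino form provided by the Gauss decomposition \cite{GMMOS}. The integrals in (\ref{gen}) are regulator integrals of the kind studied in \cite{Del}.

\begin{lemma}\label{jump}
The form $\varpi$ does not change when $\Phi$ is multiplied on the right by a constant upper triangular matrix. Moreover,
\begin{equation}\label{swap}
\varpi(\Phi{\sf s}_k)-\varpi(\Phi)=d\ln f_k\wedge d\ln g_k .
\end{equation}
\end{lemma}

\begin{proof}
The first operation changes neither $\mathfrak l$ nor $\mathfrak t$. For the second, put
$$
a=T_{kk}=\frac{\Delta_k}{\Delta_{k-1}},\qquad b=T_{k,k+1}=\frac{\Delta'_k}{\Delta_{k-1}},\qquad c=T_{k+1,k+1}=\frac{\Delta_{k+1}}{\Delta_k},
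$$
so that $f_k=c/b$ and $g_k=b/a$. The Gauss factors of $\Phi{\sf s}_k$ are $L\ell$ and $\ell^{-1}T{\sf s}_k$, where $\ell=I+f_k{\sf e}$ and ${\sf e}=e_{k+1}e_k^T$. The new one-forms are $\ell^{-1}({\mathfrak l}+{\sf e}\,df_k)\ell$ and $\ell^{-1}({\mathfrak t}-{\sf e}\,df_k)\ell$. So $\varpi$ increases by $df_k\wedge{\mathfrak t}_{k,k+1}$. It remains to note that ${\mathfrak t}_{k,k+1}=(b/c)\,d\ln(b/a)$.
\end{proof}

Let $\varpi_m(\Phi)=\varpi(\p_\l,\p_m)\,d\l$. By antisymmetry, we may replace $\p_m$ here by the derivative at a fixed value of any local parameter.

For $s\in\Sigma$ the matrix $(\p_m|_{x}\Psi)\Psi^{-1}$, with $x=\l-s$ or $x=1/\l$, is holomorphic at $s$. Its values there are
$$
B_{m\infty}=J_m,\qquad B_{m\l_k}=J_m+\frac{A_m}{\l_m-\l_k}\quad(k\ne m),\qquad B_{m\l_m}=J_m+\sum_{k\ne m}\frac{A_k}{\l_m-\l_k}.
$$
Writing $A_{\l_k}=A_k$ and $A_\infty=-\sum A_k$, we obtain
\begin{equation}\label{2H}
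\sum_{s\in\Sigma}\tr A_sB_{ms}=2\,\p_m\ln\tau .
\end{equation}

\begin{lemma}\label{residues}
Let $(D,\Phi)$ be one of the pairs in Theorem \ref{T3}. For almost every $\Psi_*$, the product (\ref{P}) is well defined and $\varpi_m(\Phi)$ is a meromorphic differential on $D$. The sum of its residues is
$$
\p_m\ln\Pcal(D,\Phi)-\sum_pe_p\tr A_{s(p)}B_{m\,s(p)},
$$
where $p$ lies over $s(p)\in\Sigma$ with local degree $e_p$.
\end{lemma}

\begin{proof}
The differential is single-valued by Lemma \ref{jump}. The columns of $\Phi$ define a single-valued map to the flag variety. Near $p$, the minors of the first $k$ columns have a common multiplier and moderate growth. Their ratios are therefore meromorphic, and the map extends holomorphically to $p$. The extension is also holomorphic in $\l_1,\dots,\l_M$, since at fixed $x_p$ the deformation multiplies $\Phi$ on the left by a holomorphic invertible matrix.

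Changing $\Psi_*$ translates this map by the transitive action of $GL_r$. By the parametric transversality theorem, for almost every $\Psi_*$ the flags at all points $p$ lie in the big cell, and the other zeros of the minors $\Delta_k$ are simple and pairwise distinct. For the same reason, none of the minors occurring in (\ref{gen}) vanishes on its contour. These are open conditions on $\l_1,\dots,\l_M$.

At $p$ the matrix $L$ is thus holomorphic. We have ${\mathfrak l}+{\mathfrak t}=L^{-1}d\Phi\,\Phi^{-1}L$. Hence ${\mathfrak t}(\p_m|_x)$ is holomorphic at $p$, while ${\mathfrak t}(\p_x)$ has a simple pole with upper triangular residue $\hat A=e_pL^{-1}A_sL$. The diagonal of $\mathfrak t$ consists of the forms $d\ln(\Delta_k/\Delta_{k-1})$. This gives the expansion preceding (\ref{P}), with $\theta_{pk}=\hat A_{kk}$. These exponents are constant, because ${\mathfrak t}(\p_m|_x)$ contains no term $\ln x$. Consequently
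$$
\res_p\varpi_m=-\tr\big({\mathfrak l}(\p_m|_x)\hat A\big)=\tr\big({\mathfrak t}(\p_m|_x)\hat A\big)-e_p\tr A_sB_{ms}
=\sum_k\theta_{pk}\,\p_m\ln c_{pk}-e_p\tr A_sB_{ms}.
$$

At a zero $z$ of $\Delta_k$ we have $\Delta_{k-1}\Delta_{k+1}\ne0$. The Desnanot--Jacobi identity then gives $\Delta_k'\ne0$, so $\varpi(\Phi{\sf s}_k)$ is regular at $z$. By (\ref{swap}),
$$
\varpi(\Phi)=d\ln\Delta_k\wedge d\ln(g_k/f_k)+\text{regular}.
$$
Taking $\Delta_k$ as the local parameter, we see that $\res_z\varpi_m$ is the total derivative in $\l_m$ of $\ln(g_k/f_k)$ at the moving point $z$. Since $g_k/f_k=\Delta_k'^2/(\Delta_{k-1}\Delta_{k+1})$, this accounts for the remaining factors of (\ref{P}). There are no other poles.
\end{proof}

In case (b) the residues on the compact surface $X$ add up to zero, and the local degrees over each $s$ add up to $N$. Lemma \ref{residues} and (\ref{2H}) give $\p_m\ln\Pcal(X,\Phi)=2N\p_m\ln\tau$, which is (\ref{solv}).

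In case (a), apply the residue theorem to $\varpi_m(\Psi)$ on $D_*$ and to $\varpi_m(\Psi C_s)$ on each $D_s$. Lemmas \ref{jump} and \ref{residues}, together with (\ref{2H}), give
$$
\p_m\ln\Big[\Pcal(D_*,\Psi)\prod_s\Pcal(D_s,\Psi C_s)\Big]-2\,\p_m\ln\tau
=\frac1{2\pi i}\sum_{s,j}\oint_{\gamma_s}\big(\p_m\ln g_{sj}\;d\ln f_{sj}-\p_m\ln f_{sj}\;d\ln g_{sj}\big).
$$
Every branch of $\Psi$ is constant at $\l_*$, so $\p_m\ln g_{sj}$ vanishes at both ends of $\gamma_s$. After integration by parts, each integral on the right becomes $-\p_m\oint_{\gamma_s}\ln f_{sj}\,d\ln g_{sj}$. This proves (\ref{gen}). $\square$

\begin{corollary}
If the monodromy group of (\ref{schl}) is finite, then $\tau$ is an algebraic function of $\l_1,\dots,\l_M$.
\end{corollary}

\begin{proof}
Let $X$ be the Galois covering on which the monodromy is trivial. With a marked point over $\l_*$, these coverings form an algebraic family over a finite covering of the configuration space. The entries of $\Psi$ are meromorphic functions on $X$ with poles of bounded order.

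The matrix $\Psi$ is determined uniquely by three conditions: equivariance, $\Psi(\l_*)=\Psi_*$, and the requirement that its rows lie, at each singular point, in a fixed module of germs in the distinguished parameter. These are finitely many linear conditions with algebraic coefficients, so $\Psi$ is algebraic in all variables. The exponents $\theta_{pk}$ are integers. Hence the right-hand side of (\ref{solv}) is algebraic.
\end{proof}

\end{document}
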